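\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\II{{\mathcal I}}
\def\OO{{\mathcal O}}
\def\KK{{\mathcal K}}
\def\In{\subseteq}

\title{A homotopy obstruction to distributed computation in the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stabilizing protocol allows the processes of a dynamic network to revise their outputs finitely often. If the only guarantee is that some process reaches all others infinitely often, then consensus is known to be unsolvable even in this sense. We address the question of which other tasks are solvable. For at least eight processes we answer it for all colorless tasks with an input complex of dimension at most two, and for all colorless tasks whose output complex is a graph: a stabilizing protocol exists if and only if the task is wait-free solvable with irrevocable decisions. For arbitrary colorless tasks, stabilizing solvability lies between wait-free and $2$--resilient solvability. It follows that stabilizing $2$--set agreement is impossible and that stabilizing solvability is undecidable. We also show that approximate agreement is solvable for any number of processes, whereas asymptotic consensus is unsolvable for three or more.
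\end{abstract}

\maketitle

\section{Introduction}

Distributed computations that reach their result only in the limit have mostly been studied for the consensus problem. Angluin, Fischer and Jiang~\cite{AFJ06} introduced \emph{stabilizing consensus}, where processes may change their outputs finitely often and have to agree in the end. Charron-Bost and Moran~\cite{CM21} considered it in dynamic networks. They identified a \emph{non-empty kernel}, i.e., the existence of a process that reaches all others infinitely often, as a necessary condition. They solved the problem under an additional bound on the delays and asked whether this bound can be removed. Felber and Rincon Galeana~\cite{FR24} proved that it cannot. Topological descriptions of the models that admit stabilizing consensus were subsequently developed in~\cite{SFR24,Fel26}.

For irrevocable decisions much more is known. The work of Herlihy and Shavit~\cite{HS99} describes solvability in shared memory by continuous maps (see also~\cite{HKR14}). Gafni and Koutsoupias~\cite{GK99} and Herlihy and Rajsbaum~\cite{HR97} showed that it is undecidable. A corresponding theory for stabilizing protocols has been missing. Tasks in general are defined in~\cite{FR24}, but to our knowledge it has remained open whether a non-empty kernel suffices for stabilizing $2$--set agreement, and whether stabilizing solvability is decidable. The usual arguments do not apply, since there is no last round. Sperner's lemma may yield an execution with too many different outputs for each finite number of rounds, but these executions need not extend one another, and a stabilizing protocol is free to correct each of them later.

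We settle both questions for $n\geq8$ processes. They are instances of a characterization (Theorem~\ref{thm:characterization}) according to which, for a large class of tasks, the right to revise outputs under a non-empty kernel is worth exactly as much as wait-free shared memory. The model is introduced in section~\ref{sec:protocols}. In section~\ref{sec:approximate} we construct a protocol for approximate agreement and derive from it a protocol for every wait-free solvable colorless task.

In sections~\ref{sec:weights} and~\ref{sec:flatness} we go in the opposite direction and extract a continuous map from a stabilizing protocol. Section~\ref{sec:weights} associates a homotopy class of paths with two processes that talk only to each other. It builds on two ideas of Felber and Rincon Galeana~\cite[Lemma~3.1, Theorem~3.8]{FR24}: waiting in silence until outputs have settled, and following a conflict through the three possible outcomes of a round. Section~\ref{sec:flatness} shows that these classes always exist and compose correctly. We use the finite extension method of Friedberg~\cite{Fri57}, which Brattka~\cite[Theorem~3.1]{Bra18} applied to turn sequential computations between limits into continuous ones. Its role here is to reach a situation in which no further revision is compatible with a given defect. The main new step is to let five spare processes observe this situation without disturbing it.

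Section~\ref{sec:applications} contains the applications and describes the cases that remain open.

\section{Stabilizing protocols}
\label{sec:protocols}

There are $n\geq2$ processes $1,\dots,n$. An \emph{execution} consists of an input for each process and, for each round $t\geq1$, a set of \emph{deliveries} $p\to q$ with $p\neq q$. If $p\to q$ occurs, then we say that $q$ \emph{hears} $p$. The \emph{view} of $q$ at time $0$ consists of its name and its input. Its view at time $t$ consists of its own view at time $t-1$ and the views at time $t-1$ of all processes that it hears in round $t$. A \emph{protocol} is an arbitrary function that assigns an \emph{output} to each view. Thus processes have names, a common clock and unlimited computational power.

\begin{definition}[Kernel]
The \emph{kernel} of an execution is the set of processes from which every process can be reached along deliveries that occur infinitely often. An execution is \emph{admissible} if its kernel is not empty.
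\end{definition}

This is equivalent to the original definition by \cite[Proposition~3]{CM21}.

A \emph{colorless task} $(\II,\OO,\Delta)$ consists of finite simplicial complexes $\II$ and $\OO$ and of a subcomplex $\Delta(\sigma)\In\OO$ for each simplex $\sigma\in\II$, such that $\tau\In\sigma$ implies $\Delta(\tau)\In\Delta(\sigma)$. We only consider executions whose set of inputs is a simplex of $\II$.

\begin{definition}[Stabilizing solvability]
A protocol \emph{solves} $(\II,\OO,\Delta)$ if, in every admissible execution with set of inputs $\sigma$, the output of each process is eventually constant and the set of final outputs is a simplex of $\Delta(\sigma)$. If there is such a protocol, then the task is called \emph{stabilizing solvable} by $n$ processes.
\end{definition}

We write $\II^{(d)}$ for the $d$--skeleton of $\II$ and $|\II|$ for the geometric realization. A continuous map $f$ from $|\II|$ or $|\II^{(d)}|$ to $|\OO|$ is \emph{carried by $\Delta$} if $f(|\sigma|)\In|\Delta(\sigma)|$ for all simplices $\sigma$ of its domain. The following fact serves only to interpret our results, see \cite{HS99} and \cite[Chapters~4 and~5]{HKR14}.

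\begin{fact}[Irrevocable decisions]
\label{fact:shared}
A colorless task is solvable with irrevocable decisions in asynchronous read-write shared memory, in the presence of at most $d$ crashes among more than $d$ processes, if and only if some continuous map $|\II^{(d)}|\to|\OO|$ is carried by $\Delta$.
\end{fact}

Such a task is called \emph{$d$--resiliently solvable}. We call it \emph{wait-free solvable} if this holds for all $d$.

A \emph{prefix} $h$ consists of the inputs and the first $|h|$ rounds of an execution. The \emph{state} $h(p)$ of $p$ is the infinite sequence of views that $p$ has if $h$ is continued without any deliveries. If $g$ extends $h$ and $p$ hears nobody in the additional rounds, then $g(p)=h(p)$.

\begin{lemma}[Labels]
\label{lem:labels}
Suppose that a protocol solves $(\II,\OO,\Delta)$ and that all inputs of $h$ lie in $\sigma\in\II$. Then the outputs along $h(p)$ are eventually equal to a vertex of $\Delta(\sigma)$.
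\end{lemma}
\begin{proof}
Continue $h$ so that $p$ hears nobody and all other processes hear $p$ in every round. This execution is admissible, and the views of $p$ in it form the sequence $h(p)$.
\end{proof}

We call this vertex the \emph{label} $\ell(h(p))$ of the state.

\section{Approximate agreement}
\label{sec:approximate}

We start with a protocol for integer values in which a process moves only as far as is necessary to get next to a value that it has learned.

\begin{proposition}[Approximate agreement]
\label{prop:approximate}
For all $n$ and $N$ there is a protocol with inputs in $\{0,\dots,N\}$ whose outputs are integers between the least and the largest input, and such that in every admissible execution all outputs are eventually constant and the final outputs differ by at most $2$.
\end{proposition}
\begin{proof}
Each process outputs a number, initially its input. The view of $q$ determines, for each $p\neq q$, the latest view of $p$ that it contains, if there is one. Whenever a round provides $q$ with a later view of $p$ than it had before, $q$ \emph{reads} the output $w$ of $p$ in this view and replaces its own number by the nearest element of $\{w-1,w,w+1\}$. Several readings in one round are processed in a fixed order. A replacement that changes the number is called a \emph{move}. The numbers clearly stay between the least and the largest input.

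Consider an admissible execution with kernel $K$. A process $q$ reads $p\neq q$ infinitely often if and only if $q$ can be reached from $p$ along deliveries that occur infinitely often. Let $P$ be either $K$ or the set of all processes. In both cases, members of $P$ eventually read only members of $P$.

Suppose that some member of $P$ moves infinitely often. Let $m$ be the least and $M$ the largest number that results from infinitely many moves in $P$. Then $m<M$. From some time on, the members of $P$ that move infinitely often have numbers in $[m,M]$, and the others do not move. A sufficiently late move to $M$ is therefore a move upwards, and it is caused by reading $M+1$. Only finitely many readings concern views before any given time. Hence $M+1$ is the final number of a member of $P$ that moves only finitely often. The same holds for $m-1$. So $P$ contains two processes whose numbers are eventually constant and differ by at least $3$.

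For $P=K$ this is impossible, since these two processes read each other infinitely often. Thus some $k\in K$ has a final number. Every other process reads $k$ infinitely often, so every final number is within $1$ of that of $k$. This rules out the case of all processes too, and it proves the claim.
\end{proof}

\begin{theorem}[From maps to protocols]
\label{thm:sufficient}
If a continuous map $f:|\II|\to|\OO|$ is carried by $\Delta$, then $(\II,\OO,\Delta)$ is stabilizing solvable by any number of processes.
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_m$ be the vertices of $\II$, and let $r$ be the number of vertices of $\OO$. We identify points with their vectors of barycentric coordinates. By uniform continuity there is an $N\geq1$ such that $\|\xi-\xi'\|_1\leq8m/N$ implies $\|f(\xi)-f(\xi')\|_\infty<1/r$.

For $j=0,\dots,m$ the processes run a copy of the protocol of Proposition~\ref{prop:approximate}. A process enters copy $j$ with $N$ if its input is among $x_1,\dots,x_j$, and with $0$ otherwise. If $s_j$ is its current output in copy $j$, then $s_0=0$ and $s_m=N$. It forms
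\[c_j:=\max(s_j-s_{j-1},0)\quad(1\leq j\leq m),\qquad \xi:=c/\|c\|_1,\]
where $\|c\|_1\geq N$. If no process has input $x_j$, then the copies $j-1$ and $j$ coincide and $c_j=0$. Hence $\xi\in|\sigma|$, where $\sigma$ is the set of inputs. The process outputs the first vertex of $\OO$ whose coordinate in $f(\xi)$ is at least $1/r$.

In an admissible execution all these data are eventually constant. The final vectors of two processes satisfy $\|c-c'\|_1\leq4m$, and hence $\|\xi-\xi'\|_1\leq8m/N$. If $\xi$ is the final point of process $1$, then every final output therefore has a positive coordinate in $f(\xi)$. Since $f(\xi)\in|\Delta(\sigma)|$, the final outputs form a simplex of $\Delta(\sigma)$.
\end{proof}

\section{Duels and their weights}
\label{sec:weights}

In this section and the next we fix a protocol that solves $(\II,\OO,\Delta)$ and a simplex $\sigma\in\II$. All prefixes have their inputs in $\sigma$. By a \emph{path class} we mean a homotopy class, with fixed endpoints, of paths in $|\Delta(\sigma)|$. Products are read from left to right. If $\{x,y\}$ is a simplex of $\Delta(\sigma)$, possibly with $x=y$, then $[x,y]$ is the class of the segment from $x$ to $y$. Such classes are called \emph{straight}. We have $[x,y][y,z]=[x,z]$ whenever $\{x,y,z\}$ is a simplex of $\Delta(\sigma)$.

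A \emph{pair} is an object $e=(u,v)=(h(p),h(q))$ with a prefix $h$ and processes $p\neq q$. Let $T(e)$ be the least possible length of such an $h$. For $t>T(e)$ let $u^t$ be the state that results from $u$ if $p$ additionally hears $q$ in round $t$, and define $v^t$ symmetrically. These states depend only on $u$, $v$ and $t$. The pairs
\[(u,v^t),\qquad(u^t,v^t),\qquad(u^t,v)\]
are the \emph{children of $e$ at time $t$}. They arise from the delivery $p\to q$, from both deliveries, and from the delivery $q\to p$, respectively. Since a pair determines all deliveries between its two processes, $e$ and its descendants form a tree. An infinite branch of this tree is called a \emph{duel}.

A \emph{pace} for $e$ assigns a number $\theta(f)\geq T(f)$ to each node $f$ of the tree. A node or a duel is \emph{slow} if, on the way from $e$, each step from a node $f$ to a child is made at a time $t>\theta(f)$. The root $e$ counts as slow.

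\begin{definition}[Weighting]
A \emph{weighting} of $e$ consists of a pace $\theta$ and a path class $\omega(u,v)$ from $\ell(u)$ to $\ell(v)$ for each slow node $(u,v)$, such that:
\begin{enumerate}
\item[(W1)] $\omega(u,v)=\omega(u,v^t)\,\omega(u^t,v^t)^{-1}\,\omega(u^t,v)$ for all slow $(u,v)$ and $t>\theta(u,v)$,
\item[(W2)] along each slow duel, all but finitely many of the classes are straight.
\end{enumerate}
\end{definition}

A weighting need not exist a priori, but its value at the root involves no choice.

\begin{lemma}[Uniqueness]
\label{lem:unique}
Any two weightings of $e$ assign the same class to $e$.
\end{lemma}
\begin{proof}
Suppose that two weightings differ at a node that is slow for both. By (W1) they also differ at one of its three children at any time that exceeds both paces. If they differed at $e$, we would thus obtain a duel that is slow for both and along which they always differ. This contradicts (W2), since a straight class is determined by its endpoints.
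\end{proof}

If $e$ has a weighting, then we denote this class by $\gamma(e)$, or by $\gamma_\sigma(e)$ if $\sigma$ matters. We record three immediate consequences.
\begin{enumerate}
\item A weighting of $e$ restricts to a weighting of each slow node $f$, so $\omega(f)=\gamma(f)$.
\item Inverting all classes shows that $\gamma(v,u)=\gamma(u,v)^{-1}$.
\item If $\tau\In\sigma$ and $\gamma_\tau(e)$ exists, then $\gamma_\sigma(e)$ is its image under $|\Delta(\tau)|\In|\Delta(\sigma)|$.
\end{enumerate}

\begin{definition}[Defects]
A \emph{defect} of a prefix $h$ is a set of states that different processes have in $h$, of one of the following two kinds:
\begin{enumerate}
\item a set $\{u,v\}$ such that $(u,v)$ has no weighting,
\item a set $\{u,v,w\}$ whose pairs all have weightings, but $\gamma(u,v)\gamma(v,w)\neq\gamma(u,w)$.
\end{enumerate}
A prefix is \emph{bad} if it has a defect.
\end{definition}

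Being a defect is a property of the two or three states alone. Hence a defect survives in every extension in which its processes hear nobody. The next lemma shows that badness can also be preserved while any two given processes communicate.

\begin{lemma}[Contact]
\label{lem:contact}
Let $n\geq3$, let $h$ be bad and let $p\neq q$. Then $h$ has a bad extension in which $p\to q$ or $q\to p$ occurs after round $|h|$.
\end{lemma}
\begin{proof}
Let $E$ be a defect of $h$. If the state of $p$ or of $q$ is not in $E$, then we let this process hear the other one, and $E$ survives. So assume that $u:=h(p)$ and $v:=h(q)$ both belong to $E$. Let $w$ be the third element of $E$ or, if there is none, the state in $h$ of any third process.

Suppose that no extension as required exists. For $t>|h|$, each child $(z,z')$ of $(u,v)$ at time $t$ occurs together with $w$ in a prefix that is not bad. Hence all pairs among $z,z',w$ have weightings, and
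\[\gamma(z,z')=\gamma(z,w)\gamma(z',w)^{-1}.\]
In particular, $c:=\gamma(u,w)\gamma(v,w)^{-1}$ exists, and
\[\gamma(u,v^t)\,\gamma(u^t,v^t)^{-1}\,\gamma(u^t,v)=c\qquad\text{for all }t>|h|.\]
We put $\theta(u,v):=|h|$ and $\omega(u,v):=c$, and below each of these children we use one of its own weightings. This is a weighting of $(u,v)$, so $\gamma(u,v)=\gamma(u,w)\gamma(w,v)$. Then neither $\{u,v\}$ nor $\{u,v,w\}$ is a defect, a contradiction.
\end{proof}

\section{Flatness}
\label{sec:flatness}

We now prove that there are no defects if there are enough processes. An extension $g$ of $h$ is called a \emph{revision} of $h$ if some process has different outputs at two times between $|h|$ and $|g|$. Every extension of a revision of $h$ is again a revision of $h$.

\begin{lemma}[Finite extensions]
\label{lem:critical}
Let $n\geq3$. If there is a bad prefix, then there is a bad prefix that has no bad revision.
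\end{lemma}
\begin{proof}
Otherwise we build an increasing sequence of bad prefixes by alternately passing to a bad revision and applying Lemma~\ref{lem:contact}, where each choice of $p\neq q$ is treated infinitely often. In the resulting execution, for any two processes, a delivery in at least one direction occurs infinitely often. Every finite tournament has a Hamiltonian path, so the execution is admissible. But some process changes its output infinitely often, which is impossible.
\end{proof}

\begin{theorem}[Flatness]
\label{thm:flat}
Let $n\geq8$. Then every pair has a weighting, and $\gamma(u,v)\gamma(v,w)=\gamma(u,w)$ holds for the states $u,v,w$ of any three different processes in a prefix.
\end{theorem}
\begin{proof}
Suppose not. By Lemma~\ref{lem:critical} there is a prefix $h$ that has a defect $E$ and no bad revision. Let $R$ be the set of processes whose states in $h$ are not in $E$. Then $|R|\geq5$. For $a\in R$ let $s_a:=h(a)$, and let $y_a$ be the output of $a$ at time $|h|$. We fix one of the values $y_a$ and call it $y$.

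Let $e_0=(u_0,v_0)=(h(p),h(q))$ be any pair of states from $E$. We will construct a weighting of $e_0$ with
\begin{equation}
\label{eq:goal}
\gamma(u_0,v_0)=[\ell(u_0),y]\,[y,\ell(v_0)].
\end{equation}
As $y$ is the same for all such pairs, this shows that $E$ is not a defect of either kind, which is the desired contradiction.

For the rest of the proof, a \emph{node} is $e_0$ or a descendant of $e_0$ that is reached by steps after round $|h|$. An \emph{experiment} on a node $e$ consists of a two-element set $W\In R$ and an extension $g$ of $h$ whose deliveries after round $|h|$ are
\begin{itemize}
\item the deliveries between $p$ and $q$ that lead from $e_0$ to $e$, and
\item arbitrary further deliveries from $W\cup\{p,q\}$ to $W$.
\end{itemize}
Thus $(g(p),g(q))=e$, and $g(a)=s_a$ for $a\in R\setminus W$. The experiment is \emph{successful} if some $a\in W$ has an output other than $y_a$ at some time between $|h|$ and $|g|$. In this case neither $g$ nor any of its extensions is bad, since they are revisions of $h$. A node is \emph{hot} if there is a successful experiment on it, and \emph{cold} otherwise. The defect $E$ survives in all experiments on $e_0$, so $e_0$ is cold.

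\smallskip
\emph{Step 1: cold nodes.} Let $e$ be cold. We claim:
\begin{enumerate}
\item[(a)] If $z$ is one of the two states of $e$, then $\{\ell(z)\}\cup\{y_a:a\in R\}$ is a simplex of $\Delta(\sigma)$.
\item[(b)] If $g$ is an experiment on $e$ with $W=\{a,b\}$, then $g(a)$ and $g(b)$ have the labels $y_a$ and $y_b$, and $\gamma(g(a),g(b))=[y_a,y_b]$.
\end{enumerate}
For (a), extend $h$ by the deliveries that lead to $e$. From then on, let the process of $z$ hear nobody, and let all others hear just this process in every round. This execution is admissible. Each view that a process $a\in R$ has in it after time $|h|$ also occurs in an experiment on $e$, so the final output of $a$ is $y_a$. The process of $z$ has the final output $\ell(z)$. This proves (a).

For (b), note that appending silent rounds or deliveries between $a$ and $b$ to $g$ yields further experiments on $e$. Hence $(g(a),g(b))$ and all its descendants by steps after round $|g|$ have the labels $y_a,y_b$. These form a simplex by (a), and the constant class $[y_a,y_b]$ is a weighting for a suitable pace. This proves (b). Taking $e=e_0$ and $g=h$, we obtain in particular
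\begin{equation}
\label{eq:spares}
\gamma(s_a,s_b)=[y_a,y_b]\qquad\text{for all different }a,b\in R.
\end{equation}

\emph{Step 2: hot nodes.} Let $z$ be a state of a hot node, and let $(g,W)$ be a successful experiment on this node. For $a\in R\setminus W$ the states $z$ and $s_a$ occur in $g$, which is not bad. So we can define
\[\lambda(z):=\gamma(z,s_a)\,[y_a,y].\]
If $b\in R\setminus W$ is another process, then $\gamma(z,s_b)=\gamma(z,s_a)[y_a,y_b]$ by \eqref{eq:spares}, again because $g$ is not bad. Together with (a), this shows that $\lambda(z)$ does not depend on $a$. It does not depend on the hot node or on the experiment either: since $|R|\geq5$, any two sets $W,W'$ miss a common $a\in R$. Finally, each hot node $(z,z')$ has a weighting, and
\begin{equation}
\label{eq:hot}
\gamma(z,z')=\gamma(z,s_a)\gamma(z',s_a)^{-1}=\lambda(z)\lambda(z')^{-1}.
\end{equation}

\emph{Step 3: states of both kinds.} We claim that $\lambda(z)=[\ell(z),y]$ if $z$ is a state of a hot node and also of a cold node $e$.

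Let $(g,W)$ be a successful experiment on the hot node, and choose different $a,b\in R\setminus W$. The pair $(z,s_b)$ has a weighting. Consider a slow duel of this pair in which only $b$ ever hears anything, and in which all steps are made after the rounds $|g|$ and $T(e)$. By (W2) it contains a pair $(z,s)$ with
\[\gamma(z,s)=[\ell(z),\ell(s)].\]
We use the finitely many deliveries that lead from $s_b$ to $s$ in two ways. First, we add them to $h$ and the deliveries that lead to $e$. This gives an experiment on $e$ for the set $\{a,b\}$, in which $a$ and $b$ have the states $s_a$ and $s$. By (b) we get $\ell(s)=y_b$ and $\gamma(s,s_a)=[y_b,y_a]$. Second, we append them to $g$. This gives a prefix that is not bad and in which $z$, $s$ and $s_a$ occur. Therefore
\[\lambda(z)=\gamma(z,s)\,\gamma(s,s_a)\,[y_a,y]=[\ell(z),y_b]\,[y_b,y_a]\,[y_a,y]=[\ell(z),y],\]
where the last equation holds by (a).

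Consequently we can extend $\lambda$ consistently by $\lambda(z):=[\ell(z),y]$ for all states $z$ of cold nodes.

\smallskip
\emph{Step 4: the weighting.} Call a node \emph{early} if it is cold and all nodes on the way to it from $e_0$ are cold. For an early node $e=(u,v)$ we put
\[\omega(u,v):=\lambda(u)\lambda(v)^{-1}=[\ell(u),y]\,[y,\ell(v)].\]
We choose $\theta(e)\geq\max(|h|,T(e))$ so large that the outputs along $u$ and $v$ equal their labels from time $\theta(e)$ on. At and below each hot child of an early node we use a weighting of that child.

By \eqref{eq:hot}, every child $(z,z')$ of an early node at a time $t>|h|$ has the class $\lambda(z)\lambda(z')^{-1}$, whether it is hot or cold. Hence (W1) holds at early nodes by cancellation. Condition (W1) at the remaining slow nodes, and condition (W2) for slow duels that meet a hot node, are inherited from the chosen weightings.

It remains to consider a slow duel $(u_i,v_i)_{i\geq0}$ of early nodes. Extend $h$ by the deliveries of this duel, and let all processes other than $p$ and $q$ hear both $p$ and $q$, and nobody else, in every round after $|h|$. One of $p\to q$ and $q\to p$ occurs infinitely often, so the execution is admissible. By the choice of the pace, $p$ and $q$ output $\ell(u_i)$ and $\ell(v_i)$ immediately before the step that leaves $(u_i,v_i)$. For large $i$ these labels are thus their final outputs. Each view of a process $a\in R$ after time $|h|$ also occurs in an experiment on one of the cold nodes $(u_i,v_i)$, so its final output is $y_a$. It follows that $\{\ell(u_i),\ell(v_i),y\}$ is a simplex of $\Delta(\sigma)$ for large $i$, and then $\omega(u_i,v_i)$ is straight. This proves (W2), and hence \eqref{eq:goal}.
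\end{proof}

The flatness theorem provides precisely the data that are needed to define a map on edges and to extend it over triangles.

\begin{theorem}[From protocols to maps]
\label{thm:necessary}
If $(\II,\OO,\Delta)$ is stabilizing solvable by $n\geq8$ processes, then some continuous map $|\II^{(2)}|\to|\OO|$ is carried by $\Delta$.
\end{theorem}
\begin{proof}
For each $\tau\in\II^{(2)}$ choose a vertex $x_\tau\in\tau$. Let $z_\tau$ be the state of process $1+\dim\tau$ that has input $x_\tau$ and never hears anybody. By Lemma~\ref{lem:labels} we have $\ell(z_\tau)\in\Delta(\tau)$. For any chain of simplices, the corresponding states occur together in a prefix of length $0$ with inputs in the largest simplex of the chain.

We define the map on the barycentric subdivision of $\II^{(2)}$. The barycenter of $\tau$ is mapped to $\ell(z_\tau)$. The edge given by $\rho\subsetneq\tau$ is mapped to a path in $|\Delta(\tau)|$ of class $\gamma_\tau(z_\rho,z_\tau)$, which exists by Theorem~\ref{thm:flat}. For a triangle given by $\rho\subsetneq\tau\subsetneq\sigma$, the three edges are then mapped to paths whose classes in $|\Delta(\sigma)|$ are $\gamma_\sigma(z_\rho,z_\tau)$, $\gamma_\sigma(z_\tau,z_\sigma)$ and $\gamma_\sigma(z_\rho,z_\sigma)$. By Theorem~\ref{thm:flat} the boundary of the triangle is mapped to a loop that is contractible in $|\Delta(\sigma)|$. So the map extends over the triangle with values in $|\Delta(\sigma)|$. The result is carried by $\Delta$.
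\end{proof}

Theorems~\ref{thm:sufficient} and~\ref{thm:necessary} and Fact~\ref{fact:shared} yield the following bounds for all colorless tasks.

\begin{corollary}[Comparison with shared memory]
Let $n\geq8$. Every wait-free solvable colorless task is stabilizing solvable by $n$ processes, and every colorless task that is stabilizing solvable by $n$ processes is $2$--resiliently solvable.
\end{corollary}

The two bounds coincide if there are no higher obstructions. Recall that a complex is \emph{aspherical} if the homotopy groups $\pi_i$ of all its components vanish for $i\geq2$. Every graph is aspherical.

\begin{theorem}[Characterization]
\label{thm:characterization}
Let $(\II,\OO,\Delta)$ be a colorless task such that $\dim\II\leq2$ or all $\Delta(\sigma)$ are aspherical. Then the following are equivalent:
\begin{enumerate}
\item the task is stabilizing solvable by $n$ processes for some $n\geq8$,
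\item the task is stabilizing solvable by any number of processes,
\item some continuous map $|\II|\to|\OO|$ is carried by $\Delta$,
\item the task is wait-free solvable.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (3) and (4) are equivalent by Fact~\ref{fact:shared}. Condition (3) implies (2) by Theorem~\ref{thm:sufficient}, and (2) implies (1). Given (1), Theorem~\ref{thm:necessary} provides a map on $|\II^{(2)}|$ that is carried by $\Delta$. If $\dim\II\leq2$, then this is (3). Otherwise we extend the map by induction on the dimension. The boundary of a simplex $\sigma$ of dimension $d\geq3$ is a $(d-1)$--sphere that is mapped into $|\Delta(\sigma)|$, and it can be filled there by asphericity.
\end{proof}

\section{Applications}
\label{sec:applications}

In \emph{$k$--set agreement} there are at least $k+1$ possible inputs. Every final output has to be an input of some process, and at most $k$ different final outputs may occur. The case $k=1$ is consensus, which is the case treated in~\cite{FR24}.

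\begin{corollary}[Set agreement]
Stabilizing $2$--set agreement is not solvable by $n\geq8$ processes under a non-empty kernel.
\end{corollary}
\begin{proof}
We can restrict the inputs to three values. Then $\II$ is a triangle and $\Delta(\sigma)$ is the $1$--skeleton of $\sigma$. A map carried by $\Delta$ would send the triangle to its boundary and each edge into itself. Its restriction to the boundary would be homotopic to the identity and also contractible, which is impossible. Now apply Theorem~\ref{thm:necessary}.
\end{proof}

A \emph{loop agreement} task~\cite{HR97} is given by a finite $2$--dimensional complex $\KK$, three vertices $a_0,a_1,a_2$, and simple edge paths $P_{ij}$ between $a_i$ and $a_j$ for $i<j$. The input complex is the triangle $\{0,1,2\}$, and $\Delta(\{i\})=\{a_i\}$, $\Delta(\{i,j\})=P_{ij}$ and $\Delta(\{0,1,2\})=\KK$. A continuous map carried by $\Delta$ exists if and only if the loop $P_{01}P_{12}P_{02}^{-1}$ is contractible in $|\KK|$. This property is undecidable, by the unsolvability of the word problem for groups~\cite{GK99,HR97}. Theorem~\ref{thm:characterization} therefore gives the following.

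\begin{corollary}[Undecidability]
For each fixed $n\geq8$, a loop agreement task is stabilizing solvable by $n$ processes if and only if its loop is contractible. In particular, it is undecidable whether a given colorless task is stabilizing solvable by $n$ processes.
\end{corollary}

In \emph{edge agreement} on a finite connected graph $\Gamma$, the inputs are arbitrary vertices and the final outputs have to form a vertex or an edge. If the inputs already form a vertex or an edge, then the final outputs have to be among them. For irrevocable decisions, problems of this type were classified by Casta\~neda, Rajsbaum and Roy~\cite{CRR18}.

\begin{corollary}[Agreement on graphs]
Edge agreement on $\Gamma$ is stabilizing solvable by $n\geq8$ processes if and only if $\Gamma$ is a tree.
\end{corollary}
\begin{proof}
Here $\II$ is the full simplex on the vertices of $\Gamma$. A map carried by $\Delta$ restricts to a map $|\Gamma|\to|\Gamma|$ that is homotopic to the identity and factors through the contractible space $|\II|$. So $\Gamma$ is a tree. Conversely, if $\Gamma$ is a tree, then the identity of $|\Gamma|$ extends to $|\II|$, and any extension is carried by $\Delta$. The claim follows from Theorem~\ref{thm:characterization}.
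\end{proof}

One might expect Proposition~\ref{prop:approximate} to be the finite version of a protocol for \emph{asymptotic consensus}. In this problem the outputs are real numbers that have to converge to a common limit, and the limit has to be $x$ if all inputs are $x$. For two processes such a protocol exists~\cite[Theorem~A.1]{FR24}. For three processes, averaging algorithms are known to fail if delays are unbounded~\cite{Mor05,BHOT05}. An adaptive version of those counterexamples defeats every protocol.

\begin{proposition}[Asymptotic consensus]
For $n\geq3$ no protocol achieves asymptotic consensus in all admissible executions with inputs in $\{0,1\}$.
\end{proposition}
\begin{proof}
Suppose that there is such a protocol. As in Lemma~\ref{lem:labels}, the outputs along each state $z$ converge to a real number $\ell(z)$. Let a prefix $h$, processes $p\neq q$ and $\varepsilon>0$ be given. We claim that $h$ can be extended, using at least one delivery $p\to q$ and no others, so that both the output of $q$ and the label of its state are within $\varepsilon$ of $\ell(h(p))$.

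Let $q$ hear $p$ infinitely often, and after the $j$--th delivery wait until the output of $q$ is within $2^{-j}$ of the label of its current state. If all remaining processes hear $p$ in every round, then the execution is admissible, and the views of $p$ and $q$ are not affected. So the outputs of $q$ converge to $\ell(h(p))$, and hence so do the labels of its successive states. Stopping after a sufficiently late waiting period proves the claim.

Let $p_i\in\{1,2,3\}$ be congruent to $i$ modulo $3$. Give $p_{-1}$ the input $0$ and $p_0$ the input $1$. Their initial states have the labels $0$ and $1$, since they also occur in prefixes in which all inputs are equal. In stage $i\geq1$ apply the claim with $p=p_{i-2}$, $q=p_i$ and $\varepsilon=2^{-i-2}$. The state of $p_{i-2}$ has not changed since stage $i-2$. By induction, the output of $p_i$ at the end of stage $i$ is within $1/4$ of $0$ for odd $i$ and within $1/4$ of $1$ for even $i$. So the outputs of process $1$ do not converge. But $2\to1$, $3\to2$ and $1\to3$ occur infinitely often, and the execution is admissible once we let all further processes hear process $1$ in every round.
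\end{proof}

Two gaps remain. Theorem~\ref{thm:necessary} says nothing about $3\leq n\leq7$. It also controls only the $2$--skeleton of the input complex, so we have not settled stabilizing $k$--set agreement for $k\geq3$. We conjecture that a colorless task which is stabilizing solvable by any number of processes is always wait-free solvable.

\end{document}
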